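\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\def\F{{\mathcal F}}
\def\S{{\mathcal S}}
\def\R{{\mathcal R}}
\def\HH{{\mathcal H}}
\def\real{{\mathbb R}}
\def\whf{\widehat f\,}
\begin{document}
\title[Elementary proofs of multilinear embedding estimates]
{Elementary Proofs of the Sharp Multilinear\\ Embedding Estimates for the Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Beckner's three diagonal trace estimates are proved, with their sharp constants and cases of equality, without appeal to the sharp one-variable inequalities. The Pitt estimate is read off from one identity. The Hardy-Littlewood-Sobolev estimate comes from a short new proof of Lieb's theorem, in which a function is compared pointwise with its inversions in spheres.
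\end{abstract}
\maketitle

Fractional smoothness in each of $m$ variables controls the restriction of a function on $\real^{mn}$ to the diagonal. With the Gross-Pitaevskii hierarchy in view, Beckner \cite{Beckner} expressed this control by inequalities of Pitt, Hardy-Littlewood-Sobolev and Gagliardo-Nirenberg type. He obtained the sharp constants in the first two by reduction to the sharp Stein-Weiss inequality \cite{Herbst}, \cite{Beckner95} and to Lieb's theorem \cite{Lieb}. Those results are equivalent to the case $m=1$, and they carry nearly all of the difficulty. The purpose of this note is to give short proofs that assume neither of them.

There are two ideas: (1)~on the Fourier side the deficit in Pitt's inequality is the integral of a square; and (2)~a two-point rearrangement across any sphere, if oriented by the expected extremal $b$, increases the Riesz energy and preserves the bound $0\le g\le Mb$. The first is adapted from known work. The second appears to be new. It makes compactness immediate, and it also identifies the extremals.

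Let $\whf(\xi)=(\F f)(\xi)=\int e^{2\pi i x\cdot\xi}f(x)\,dx$. Beyond standard real analysis, we use two classical formulas for powers on $\real^n$ (see chapter~5 in \cite{Stein}). For $0<s,t<n$,
\begin{gather}
\F\big[|x|^{-s}\big]=\gamma(s)\,|x|^{s-n}\ ,\qquad
\gamma(s)=\pi^{s-n/2}\,\frac{\Gamma(\frac{n-s}2)}{\Gamma(\frac s2)}=\frac1{\gamma(n-s)}\ ,\label{fourier}\\
|x|^{-s}*|x|^{-t}=\frac{\gamma(s)\gamma(t)}{\gamma(s+t-n)}\,|x|^{n-s-t}\qquad\text{if } s+t>n\ .\label{conv}
\end{gather}
Fix $0<\alpha_k<n$ for $k=1,\ldots,m$, with $\alpha=\sum\alpha_k>(m-1)n$, and set
$$\lambda=mn-\alpha\in(0,n)\ ,\qquad \beta=n-\lambda\ ,\qquad q=\frac{2n}\lambda\ ,\qquad p=\frac{2n}{2n-\lambda}\ ,$$
so that $1/p+1/q=1$. For $\xi=(\xi_1,\ldots,\xi_m)\in\real^{mn}$ write
$$\sigma(\xi)=\xi_1+\cdots+\xi_m\ ,\qquad d\mu(\xi)=\prod_{k=1}^m|\xi_k|^{-\alpha_k}\,d\xi\ ,\qquad A=\prod_{k=1}^m\gamma(\alpha_k)\ .$$
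The product structure enters through one calculation.

\begin{lem}\label{push}
For measurable $\varphi\ge0$ on $\real^n$
$$\int_{\real^{mn}}\varphi(\sigma(\xi))\,d\mu(\xi)=\frac A{\gamma(\beta)}\int_{\real^n}\varphi(z)\,|z|^{-\beta}\,dz\ .$$
\end{lem}

\begin{proof}
The image of $\mu$ under $\sigma$ has density $|z|^{-\alpha_1}*\cdots*|z|^{-\alpha_m}$. Apply \eqref{conv} $m-1$ times. The successive exponents $n-\sum_{k\le l}(n-\alpha_k)$ stay in $[\beta,n)$, and the last one is $\beta$.
\end{proof}

The second lemma is Lieb's theorem. Its proof, given in full below, is the main contribution of this note. Put
$$I(g,h)=\iint_{\real^n\times\real^n}\frac{g(x)\overline{h(y)}}{|x-y|^\lambda}\,dx\,dy\ ,\qquad
b_{z,t}(x)=\Big[\frac t{t^2+|x-z|^2}\Big]^{n/p}\ ,$$
where $z\in\real^n$ and $t>0$, and abbreviate $I(g)=I(g,g)$ and $b=b_{0,1}$.

\begin{lem}\label{HLS}
For $g\in L^p(\real^n)$
$$I(g)\le H\,\|g\|_p^2\ ,\qquad
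H=\pi^{\lambda/2}\,\frac{\Gamma(\frac{n-\lambda}2)}{\Gamma(n-\frac\lambda2)}\left[\frac{\Gamma(n)}{\Gamma(\frac n2)}\right]^{1-\lambda/n},$$
with equality exactly when $g$ is a constant multiple of some $b_{z,t}$.
\end{lem}

\begin{rems}
(1)~Lieb \cite{Lieb} first constructs a maximizer, and then identifies it by the strict Riesz rearrangement inequality and conformal invariance. Carlen and Loss \cite{CL} avoid the first step by iterating symmetric decreasing rearrangement and a rotation of $S^n$. They need the Riesz inequality with its cases of equality, and a convergence proof for the iteration.
(2)~Frank and Lieb give two proofs without rearrangement, and both start from the existence of a maximizer. One \cite{FL1} uses reflection positivity for inversions and requires $\lambda\ge n-2$. The other \cite{FL2} uses Brouwer's theorem, the second variation and the Funk-Hecke eigenvalues. Hang and Wang \cite{HW} reach the sharp constant by the second method with a subcritical approximation in place of the existence theorem. The flow proof in \cite{CCL} treats $\lambda=n-2$.
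(3)~The proof below covers $0<\lambda<n$, stays on $\real^n$, and needs none of these tools. It does not assume the inequality with a non-sharp constant. The only rearrangement is a maximum and minimum of two numbers, and the only compactness theorem is weak$^*$ compactness in $L^\infty$.
\end{rems}

For $f\in\S(\real^{mn})$ define
\begin{gather*}
(\R f)(x)=f(x,\ldots,x)=\int_{\real^{mn}}e^{-2\pi ix\cdot\sigma(\xi)}\,\whf(\xi)\,d\xi\ ,\\
\Lambda(f)=\int_{\real^{mn}}\Big|\prod_{k=1}^m(-\Delta_k/4\pi^2)^{\alpha_k/4}f\Big|^2dx=\int_{\real^{mn}}\prod_{k=1}^m|\xi_k|^{\alpha_k}\,|\whf|^2\,d\xi\ .
\end{gather*}
Extremals are sought in the completion $\HH$ of $\S(\real^{mn})$ for the inner product $\Lambda(\cdot,\cdot)$. Since $\mu$ is a tempered measure, $\HH$ is the space of tempered distributions $f$ for which $\whf$ is a function and $\Lambda(f)<\infty$. Either inequality below, once proved on $\S$, extends $\R$ to $\HH$ by continuity. A constant that is sharp on $\HH$ is sharp on $\S$ by density.

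\begin{thm}[Pitt's inequality]\label{thm1}
For $f\in\HH$
\begin{equation}\label{eq1}
\int_{\real^n}|x|^{-\beta}\,|\R f|^2\,dx\le C_\beta\,\Lambda(f)\ ,
\end{equation}
$$C_\beta=\pi^{\alpha-(m-1)n/2}\prod_{k=1}^m\left[\frac{\Gamma(\frac{n-\alpha_k}2)}{\Gamma(\frac{\alpha_k}2)}\right]
\frac{\Gamma(\frac\beta2)}{\Gamma(\frac{n-\beta}2)}\left[\frac{\Gamma(\frac{n-\beta}4)}{\Gamma(\frac{n+\beta}4)}\right]^2 .$$
The constant cannot be lowered, and the inequality is strict unless $f=0$.
\end{thm}

\begin{thm}[Hardy-Littlewood-Sobolev inequality]\label{thm2}
For $f\in\HH$
\begin{equation}\label{eq2}
\Big[\int_{\real^n}|\R f|^q\,dx\Big]^{2/q}\le F_\alpha\,\Lambda(f)\ ,
\end{equation}
$$F_\alpha=\pi^{\alpha/2}\prod_{k=1}^m\left[\frac{\Gamma(\frac{n-\alpha_k}2)}{\Gamma(\frac{\alpha_k}2)}\right]
\frac{\Gamma(\frac\beta2)}{\Gamma(\frac{n+\beta}2)}\left[\frac{\Gamma(n)}{\Gamma(\frac n2)}\right]^{\beta/n}.$$
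Equality holds if and only if, for some $c\in\mathbb C$, $z\in\real^n$ and $t>0$,
\begin{equation}\label{extremal}
f(x_1,\ldots,x_m)=c\int_{\real^n}\prod_{k=1}^m|x_k-y|^{-(n-\alpha_k)}\,\big(t^2+|y-z|^2\big)^{-n/p}\,dy\ .
\end{equation}
\end{thm}

\begin{rem}
These are Theorems~1 and~2 of \cite{Beckner}, with one correction. The extremal is printed in the arXiv version with exponents $n-\alpha_k/2$ and $n/q$, where \eqref{extremal} has $n-\alpha_k$ and $n/p$. The printed integral diverges for $m=1$ and $\alpha\ge2n/3$. With $n/p$ in place of $n/q$ it is a multiple of $\prod(-\Delta_k)^{\alpha_k/4}f$, which is the extremal for the fractional integral form of \eqref{eq2} used in that paper.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Set $w(\xi)=|\sigma(\xi)|^{-\lambda/2}$ and consider the symmetric positive measure
$$dN(\xi,\eta)=\gamma(\beta)\,|\sigma(\xi)-\sigma(\eta)|^{-\lambda}\,w(\xi)\,w(\eta)\,d\mu(\xi)\,d\mu(\eta)\ .$$
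Both of its marginals equal $C_\beta\,w^2d\mu$. Indeed, by Lemma~\ref{push} and \eqref{conv},
\begin{align*}
\gamma(\beta)\int|\sigma(\xi)-\sigma(\eta)|^{-\lambda}w(\eta)\,d\mu(\eta)
&=A\int_{\real^n}|\sigma(\xi)-z|^{-\lambda}\,|z|^{-n+\lambda/2}\,dz\\
&=A\,\gamma(\lambda)\,\gamma(n-\lambda/2)^2\,w(\xi)=C_\beta\,w(\xi)\ .
\end{align*}
Define $v$ by $\whf d\xi=v\,w\,d\mu$, so that $\Lambda(f)=\int|v|^2w^2\,d\mu$. For $f\in\S$, \eqref{fourier} gives
$$\int|x|^{-\beta}|\R f|^2dx=\gamma(\beta)\iint\frac{\whf(\xi)\overline{\whf(\eta)}}{|\sigma(\xi)-\sigma(\eta)|^{\lambda}}\,d\xi\,d\eta=\iint v(\xi)\overline{v(\eta)}\,dN\ .$$
Expanding the square therefore yields
\begin{equation}\label{identity}
C_\beta\,\Lambda(f)-\int_{\real^n}|x|^{-\beta}|\R f|^2\,dx=\frac12\iint|v(\xi)-v(\eta)|^2\,dN\ .
\end{equation}
This proves \eqref{eq1}. The right side is at most $2C_\beta\Lambda(f)$, so \eqref{identity} extends to $\HH$ by continuity. It vanishes only for constant $v$. By Lemma~\ref{push}, $\int w^2d\mu=c\int|z|^{-n}dz=\infty$, so that constant must be zero.

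For sharpness, let $v$ be the indicator function of $\{1<|\sigma(\xi)|<T\}$. Then $\Lambda(f)=c\log T$ with $c>0$, while the right side of \eqref{identity} is at most $J(1)+J(T)$, where
$$J(\tau)=N\big\{|\sigma(\xi)|<\tau<|\sigma(\eta)|\big\}=c'\iint_{|z|<\tau<|z'|}\frac{dz\,dz'}{|z-z'|^{\lambda}\,(|z|\,|z'|)^{n-\lambda/2}}\ .$$
By scaling, $J$ does not depend on $\tau$. It is finite because the singularities at $z=0$ and $z=z'$ are integrable and the decay in $z'$ is $|z'|^{-n-\lambda/2}$. Let $T\to\infty$.
\end{proof}

\begin{rem}
Formula \eqref{identity} is a ground state representation in the sense of Frank, Lieb and Seiringer \cite{FLS}. For $m=1$ it is, after a Fourier transform, the identity of Moroz and Van Schaftingen \cite{MVS}. The only addition here is that it can be written directly on $\real^{mn}$, which removes the duality, the rearrangement and the appeal to the Stein-Weiss inequality in \cite{Beckner}.
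\end{rem}

\begin{proof}[Proof of Lemma~\ref{HLS}]
We have $|I(g)|\le I(|g|)$. When this is finite, $I(g)=I(|g|)$ forces $g(x)\overline{g(y)}\ge0$ almost everywhere, so that $g$ has constant phase. Hence we may take $0\le g\in L^p$. Define
$$L(g)=\int g\,b^{p-1}\,dx=\int g(x)\,(1+|x|^2)^{-\lambda/2}\,dx\ .$$

\smallskip
\noindent\emph{Step 1: inversions.}
For the sphere with center $a$ and radius $r$ put
$$j(x)=\frac{r^2}{|x-a|^2}\ ,\qquad \theta x=a+j(x)(x-a)\ ,\qquad g^\theta=j^{n/p}\,(g\circ\theta)\ .$$
The involution $\theta$ has Jacobian $j^n$, and $j\circ\theta=1/j$. Thus $g\mapsto g^\theta$ is an order-preserving isometric involution of $L^p$. Expanding the squares, for $z\in\real^n$ and $t\ge0$,
\begin{equation}\label{key}
\frac{t^2+|\theta x-z|^2}{j(x)}=t^2+|x-z|^2+\frac{(t^2+|z-a|^2-r^2)(|x-a|^2-r^2)}{r^2}\ .
\end{equation}
Since $n/p+\lambda/2=n$, a change of variables gives
\begin{equation}\label{change}
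\int\frac{g^\theta(x)\,dx}{(t^2+|x-z|^2)^{\lambda/2}}=\int g(x)\Big[\frac{t^2+|\theta x-z|^2}{j(x)}\Big]^{-\lambda/2}dx\ .
\end{equation}
In particular $L(g^\theta)=\int g\,(b^\theta)^{p-1}$. For $t=0$ the right side of \eqref{key} is symmetric in $x$ and $z$. Taking $z=\theta y$ gives $|\theta x-\theta y|^2=j(x)j(y)|x-y|^2$, and so $I(g^\theta,h^\theta)=I(g,h)$.

If $r^2=1+|a|^2$, then $b^\theta=b$ by \eqref{key} with $(z,t)=(0,1)$. For this sphere, \eqref{change} with $g=b$ and $(z,t)=(a,0)$ reads
$$\int b(x)\,|x-a|^{-\lambda}\,dx=(1+|a|^2)^{-\lambda/2}\,\|b\|_1\ .$$
Multiply by $b(a)$, integrate in $a$, and use the beta integral $\int(1+|x|^2)^{-s}dx=\pi^{n/2}\Gamma(s-\frac n2)/\Gamma(s)$. The result is
$$I(b)=\|b\|_1\|b\|_p^p=H\|b\|_p^2\ .$$
By translation and dilation, every $b_{z,t}$ gives equality in the lemma.

\smallskip
\noindent\emph{Step 2: two-point rearrangement.}
From now on $r^2\ne1+|a|^2$. Let $D=\{b>b^\theta\}$. By \eqref{key}, $D$ is the inside of the sphere if $r^2>1+|a|^2$, and the outside if $r^2<1+|a|^2$. Define
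$$Pg=\max(g,g^\theta)\ \text{ on } D\ ,\qquad Pg=\min(g,g^\theta)\ \text{ off } D\ .$$
At almost every point, the values of $Pg$ and $(Pg)^\theta$ are those of $g$ and $g^\theta$ in some order. Also $b^\theta<b$ on $D$, and $Pg\le g$ off $D$. Therefore
\begin{equation}\label{preserve}
\|Pg\|_p=\|g\|_p\ ,\qquad\text{and}\qquad g\le Mb\ \Longrightarrow\ Pg\le Mb\ .
\end{equation}
Let $u=\min(g,g^\theta)$, and let $h_+$ and $h_-$ be the positive and negative parts of $(g-g^\theta)1_D$. Then $u^\theta=u$ and
$$g=u+h_++h_-^\theta\ ,\qquad Pg=u+h_++h_-\ .$$
We have $I(u,h_-^\theta)=I(u,h_-)$ and $I(h_-^\theta)=I(h_-)$. Hence, by \eqref{change},
\begin{align}
I(Pg)&=I(g)+2\iint h_-(x)\,h_+(y)\bigg[\frac1{|x-y|^{\lambda}}-\frac{j(x)^{\lambda/2}}{|\theta x-y|^{\lambda}}\bigg]dx\,dy\ ,\label{Iup}\\
L(Pg)&=L(g)+\int h_-\,\big[b^{p-1}-(b^\theta)^{p-1}\big]\,dx\ .\label{Lup}
\end{align}
The first bracket is strictly positive on $D\times D$, by \eqref{key} with $t=0$, because $x$ and $y$ lie on the same side of the sphere. The second is strictly positive on $D$ by definition. So $P$ decreases neither $I$ nor $L$.

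\smallskip
\noindent\emph{Step 3: if $L(Pg)\le L(g)$ for all these spheres, then $g$ is a multiple of $b$.}
By \eqref{Lup}, $h_-=0$. Thus $g\ge g^\theta$ on $D$ and, applying $\theta$, $g\le g^\theta$ off $D$. Inside the sphere we therefore have $g^\theta\le g$ if $r^2>1+|a|^2$, and $g^\theta\ge g$ if $r^2<1+|a|^2$.

Let $a$ be a Lebesgue point of $g^p$ and let $\omega_n$ be the volume of the unit ball. For every $r$, as $\rho\to\infty$,
\begin{gather*}
\rho^n\int_{|x-a|>\rho}g^p\,dx=\rho^n\int_{|x-a|<r^2/\rho}(g^\theta)^p\,dx\ ,\\
\rho^n\int_{|x-a|<r^2/\rho}g^p\,dx\longrightarrow\omega_n\,r^{2n}g(a)^p\ .
\end{gather*}
So $\omega_nr^{2n}g(a)^p$ bounds the upper limit of the first line from above whenever $r^2>1+|a|^2$, and bounds its lower limit from below whenever $r^2<1+|a|^2$. It follows that
$$\lim_{\rho\to\infty}\rho^n\int_{|x-a|>\rho}g^p\,dx=\omega_n\,(1+|a|^2)^n\,g(a)^p\ .$$
The limit does not depend on $a$, since $|x-a|>\rho+|a-a'|$ implies $|x-a'|>\rho$. Hence $g/b$ is constant almost everywhere.

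\smallskip
\noindent\emph{Step 4: the inequality.}
By monotone convergence it suffices to treat a function $g_0$ with $0\le g_0\le Mb$. Consider
$$K=\big\{g:\ 0\le g\le Mb,\ \ \|g\|_p\le\|g_0\|_p,\ \ I(g)\ge I(g_0)\big\}\ .$$
Take a sequence $g_i$ in $K$ with $L(g_i)\to\sup_KL$, and pass to a subsequence for which $g_i/b\to g/b$ weak$^*$ in $L^\infty(\real^n)$. Then $0\le g\le Mb$ and $g_i\to g$ weakly in $L^p$, so $\|g\|_p\le\|g_0\|_p$ and $L(g)=\sup_KL$. The products $(g_i/b)(x)\,(g_i/b)(y)$ converge weak$^*$ in $L^\infty(\real^{2n})$, because product functions span a dense subspace of $L^1$. Since $b(x)b(y)|x-y|^{-\lambda}$ is integrable, $I(g_i)\to I(g)$. Thus $g\in K$.

By \eqref{preserve} and \eqref{Iup}, $Pg\in K$ for every sphere, so $L(Pg)\le L(g)$. Step~3 shows that $g$ is a multiple of $b$, and
$$I(g_0)\le I(g)=H\|g\|_p^2\le H\|g_0\|_p^2\ .$$

\smallskip
\noindent\emph{Step 5: equality.}
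Let $g\ne0$ give equality. The positive function $\Phi(z,t)=\int g\,b_{z,t}^{p-1}dx$ is continuous and tends to zero as $|z|+t+1/t\to\infty$. For $g\in C_c$ this follows from $b_{z,t}^{p-1}\le\min(t^{-\lambda/2},\,t^{\lambda/2}|x-z|^{-\lambda})$. It follows in general by density, because $\|b_{z,t}^{p-1}\|_q$ is constant. So $\Phi$ has a maximum, and after translating and dilating $g$ we may assume that the maximum is $\Phi(0,1)=L(g)$.

Completing the square in \eqref{key} gives $b^\theta=b_{(1-t)a,\,t}$ with $t=r^2/(1+|a|^2)$. Hence $L(g^\theta)=\Phi((1-t)a,t)\le L(g)$. By Step~4 and \eqref{preserve}, $I(Pg)\le I(g)$, so \eqref{Iup} forces $h_-=0$ or $h_+=0$. Accordingly $Pg=g$ or $Pg=g^\theta$. In both cases $L(Pg)\le L(g)$, and Step~3 completes the proof.
\end{proof}

\begin{rems}
(1)~Two-point rearrangement, or polarization, is classical, and so is the device in Step~4 of maximizing an auxiliary linear functional over a compact class; see Baernstein and Taylor \cite{BT}. Polarization across spheres is used in the theory of condensers; see \cite{Dubinin} and \cite{PS}.
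(2)~The reduction to $g\le Mb$ is taken from Carlen and Loss \cite{CL}. Step~3 is a measurable, one-sided form of the argument of Li and Zhu \cite{LZ} that recovers $g(a)$ from the behavior of $g$ at infinity.
(3)~The closest earlier proofs are \cite{CL} and \cite{FL1}. In \cite{FL1} the function on one side of a sphere is replaced by the inverted copy of the other side. That step requires a positive definite reflected kernel, which is the source of the restriction $\lambda\ge n-2$. Formula \eqref{Iup} requires only a pointwise inequality between kernels.
\end{rems}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $g\in L^1(\real^n)$ put
$$Eg(x_1,\ldots,x_m)=A\int_{\real^n}\prod_{k=1}^m|x_k-y|^{\alpha_k-n}g(y)\,dy\ .$$
By \eqref{fourier} and Fubini's theorem, this tempered distribution has Fourier transform $\widehat g(\sigma(\xi))\prod|\xi_k|^{-\alpha_k}$. For Schwartz functions $f$ and $g$, Fourier inversion, Lemma~\ref{push} and \eqref{fourier} give
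\begin{equation}\label{adjoint}
\int_{\real^n}\R f\;\overline g\,dx=\Lambda(f,Eg)\ ,\qquad
\Lambda(Eg)=\frac A{\gamma(\beta)}\int_{\real^n}|\widehat g|^2\,|z|^{-\beta}\,dz=A\,I(g)\ .
\end{equation}
By the Cauchy-Schwarz inequality and Lemma~\ref{HLS},
\begin{equation}\label{chain}
\Big|\int_{\real^n}\R f\;\overline g\,dx\Big|^2\le\Lambda(f)\,\Lambda(Eg)\le AH\,\Lambda(f)\,\|g\|_p^2\ .
\end{equation}
Since $AH=F_\alpha$, this proves \eqref{eq2}.

By Lemma~\ref{HLS}, $I$ is a bounded form on $L^p$. So $E$ extends to a bounded map $L^p\to\HH$, and $\int\R f\,\overline g=\Lambda(f,Eg)$, $\Lambda(Eg)=AI(g)$ and \eqref{chain} hold for all $f\in\HH$ and $g\in L^p$. On $L^1\cap L^p$ the extension is still given by the integral above, as one sees by approximating in both norms.

If $g=b_{z,t}$ and $f=Eg$, both steps of \eqref{chain} are equalities, so $f$ gives equality in \eqref{eq2}. Conversely, if $f\ne0$ gives equality, take $g=|\R f|^{q-2}\R f$. The two ends of \eqref{chain} are then equal. Hence $f$ is a multiple of $Eg$ and, by Lemma~\ref{HLS}, $g$ is a multiple of some $b_{z,t}$. This is \eqref{extremal}.
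\end{proof}

The passage through \eqref{adjoint} is Beckner's duality argument moved to the Fourier side; Einav and Loss \cite{EL} use the Fourier transform in the same spirit for traces on subspaces. It also gives the third estimate of \cite{Beckner}. The Bessel kernel
$$G_s(x)=\frac1{\Gamma(s/2)}\int_0^\infty(4\pi t)^{-n/2}e^{-|x|^2/4t}\,e^{-t}\,t^{s/2-1}\,dt$$
has Fourier transform $(1+4\pi^2|\xi|^2)^{-s/2}$. Set
$$G=\prod_{k=1}^mG_{\alpha_k}\ ,\qquad\Lambda_*(f)=\int_{\real^{mn}}\Big|\prod_{k=1}^m(1-\Delta_k)^{\alpha_k/4}f\Big|^2dx\ .$$

\begin{thm}[Gagliardo-Nirenberg inequality]\label{thm3}
For $2\le\ell\le2n/\lambda$ and $1/\ell+1/\ell'=1$, the inequalities
$$\|\R f\|_\ell^2\le C\,\Lambda_*(f)\ ,\qquad\iint g(x)\,G(x-y)\,\overline{g(y)}\,dx\,dy\le C\,\|g\|_{\ell'}^2$$
hold for $f\in\S(\real^{mn})$ and $g\in L^{\ell'}(\real^n)$ with the same finite best constant. For $\ell=2$ that constant is $\int G\,dx$.
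\end{thm}

\begin{proof}
The defining integral shows that $G_{\alpha_k}\le c|x|^{\alpha_k-n}$ and that $G_{\alpha_k}$ decays exponentially. So $G\le c|x|^{-\lambda}$, and $G\in L^{\ell/2}$ for $\ell<q$. The second inequality follows from Young's inequality if $\ell<q$, and from Lemma~\ref{HLS} if $\ell=q$. For $\ell=2$ its best constant is $\sup\widehat G=\int G$.

For $g\in\S$ let $E_*g$ have Fourier transform $\widehat g(\sigma(\xi))\prod\widehat G_{\alpha_k}(\xi_k)$. Then $\int\R f\,\overline g=\Lambda_*(f,E_*g)$ and
$$\Lambda_*(E_*g)=\int|\widehat g(\sigma(\xi))|^2\prod_{k=1}^m\widehat G_{\alpha_k}(\xi_k)\,d\xi=\iint g(x)\,G(x-y)\,\overline{g(y)}\,dx\,dy\ .$$
The last equality is Plancherel's theorem when each $G_{\alpha_k}$ is replaced by a Gaussian, and it passes to the positive mixtures $G_{\alpha_k}$ by Fubini's theorem. Thus $\R$ and $E_*$ are adjoint, and they have the same norm.
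\end{proof}

\end{document}
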